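\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\pgen}{\operatorname{gen}^+}
\newcommand{\pspn}{\operatorname{spn}^+}
\newcommand{\pcls}{\operatorname{cls}^+}
\newcommand{\legendre}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{A short proof of the splitting of theta series of ternary lattice cosets}
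\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kane and Kim proved that the Eisenstein and unary components of the theta series
of a positive definite ternary lattice coset are obtained by averaging over its
proper genus and proper spinor genus, which settled a conjecture of Haensch and
Kane. We give a short proof of their theorem that needs neither Hecke operators,
nor $p$-neighbors, nor the Shimura lift. Unary theta functions are recognized by
Poisson summation on the real line. Inner products against them are shown, by
Stokes' theorem, to be invariants of a coset of signature $(3,1)$, to which strong
approximation applies directly.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns the way in which the genus and the spinor genus of a ternary
lattice coset are reflected in its theta series. Throughout, $V$ is a positive
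definite quadratic space of dimension three over $\Q$, with bilinear form $B$ and
$Q(x):=B(x,x)$. A \emph{lattice coset} is a set $X=L+\nu$, where $L$ is a lattice
of full rank and $\nu\in V$. Its theta series
\[
\Theta_X(z):=\sum_{x\in X}q^{Q(x)}\qquad
\left(z\in\HH,\ q^n:=e^{2\pi inz}\right)
\]
is a modular form of weight $3/2$. It has a unique splitting
\begin{equation}\label{eqn:splitting}
\Theta_X=E_X+U_X+f_X,
\end{equation}
in which $E_X$ is an Eisenstein series, $U_X$ belongs to the span $\mathcal U$ of
the unary theta functions, and $f_X$ is a cusp form orthogonal to $\mathcal U$.

On the algebraic side, $X$ has a genus $\gen(X)$, a proper genus $\pgen(X)$, and a
proper spinor genus $\pspn(X)$ (see Section \ref{sec:prelim} for the definitions).
If $\mathfrak h$ is one of the last two, put
\begin{equation}\label{eqn:average}
\Theta_{\mathfrak h}:=\Bigg(\sum_{X'}\frac1{o^+(X')}\Bigg)^{-1}
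\sum_{X'}\frac{\Theta_{X'}}{o^+(X')},
\end{equation}
where $X'$ runs through the proper classes in $\mathfrak h$ and $o^+(X')$ counts
the rotations preserving $X'$. One defines $\Theta_{\gen(X)}$ in the same way,
using classes and all isometries. The Siegel--Weil formula for cosets, due to
Shimura \cite{ShimuraCongruence} (see also van der Blij \cite{vanderBlij}), says that
$\Theta_{\gen(X)}$ is an Eisenstein series and that $\Theta_X-\Theta_{\gen(X)}$ is
a cusp form. In other words,
\begin{equation}\label{eqn:SiegelWeil}
E_X=\Theta_{\gen(X)}.
\end{equation}
For lattices, Schulze-Pillot \cite{SPTheta} identified $U_X$ by means of the spinor
genus, and Duke and Schulze-Pillot \cite{DukeSP} treated a variant with congruence
conditions. For cosets, Haensch and Kane \cite{HaenschKane} proposed the following.

\begin{conjecture}\label{conj:HK}
For every lattice coset $X$ in $V$, we have $\Theta_{\pspn(X)}-E_X\in\mathcal U$.
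\end{conjecture}

Kane and Kim \cite[Theorem 1.2]{KaneKim} established the conjecture in the sharper
form below. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Kane--Kim]\label{thm:main}
Conjecture \ref{conj:HK} holds, and the terms of \eqref{eqn:splitting} are as follows:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $E_X=\Theta_{\pgen(X)}$, which depends only on $\pgen(X)$
(Proposition \ref{prop:genus});
\item $U_X=\Theta_{\pspn(X)}-\Theta_{\pgen(X)}$, which depends only on $\pspn(X)$
(Propositions \ref{prop:unary} and \ref{prop:orthogonal});
\item $f_X=\Theta_X-\Theta_{\pspn(X)}$, which depends only on the proper class
$\pcls(X)$ (Proposition \ref{prop:orthogonal}).
\end{enumerate}
\end{theorem}

The proof in \cite{KaneKim} starts from \eqref{eqn:SiegelWeil}. It develops
$p$-neighbors and a commutation relation with the Hecke operators for cosets, and
combines these with the cuspidality criterion for the Shimura lift, Deligne's
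bound, representation measures, and the description of cusp forms supported on one
square class. We also start from \eqref{eqn:SiegelWeil}. Beyond it we need only
basic facts on spinor norms, strong approximation, Dirichlet's theorem on primes,
and the classical transformation laws of theta series.

There are three steps. First, a half-turn shows that the genus and the proper genus
have the same theta series. Second, the average of $\Theta_X$ against a nontrivial
character of the spinor norm is supported on one square class, both at $\infty$ and
at $0$. Its coefficients then define a measure on $\R$ whose Fourier transform lives
on a lattice, so that the measure is periodic and the average is a unary theta
function. Third, the inner product of $\Theta_X$ with a unary theta function is the
integral of a theta series of signature $(3,1)$, taken at one point of hyperbolic
$3$-space. By Stokes' theorem the point is irrelevant, and by strong approximation
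the cosets in one proper spinor genus give isometric cosets of signature $(3,1)$.

\begin{remarks}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The square class argument in Lemma \ref{lem:support} goes back to Kneser
\cite{Kneser} and Schulze-Pillot \cite{SPMass}. The work closest to Section
\ref{sec:spinor} is that of Snitz \cite{Snitz}, who identified the twisted averages
with explicit unary theta series by matching local orbital integrals. We prove the
qualitative part of his result without any local matching.
\item Lemma \ref{lem:periodic} is a simple relative of theorems of Vign\'eras
\cite{Vigneras} and of Gelbart and Piatetski-Shapiro \cite{GPS}. Its proof follows
the approach of Kahane and Mandelbrojt \cite{KM} to Hamburger's theorem. The passage
from weight $3/2$ to odd measures appears in Guinand's work \cite{Guinand}.
\item The differential identity in Lemma \ref{lem:constant} is a special case of one
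due to Kudla and Millson \cite{KudlaMillson}; it also underlies Zwegers' indefinite
theta functions \cite{Zwegers}. Stokes' theorem is applied to it in the manner of
Bruinier and Funke \cite{BruinierFunke}. Kane and Man \cite{KaneMan} computed inner
products with unary theta functions by Stokes' theorem, and Bruinier and
Schwagenscheidt \cite{BS} evaluated Lorentzian theta lifts at rational points. The
use of strong approximation is the one in Eichler's theorem on indefinite spinor
genera. We have not seen these ideas combined to prove Theorem \ref{thm:main} (3),
even for lattices.
\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} fixes notation and writes the averages
\eqref{eqn:average} as integrals. The three steps occupy Sections \ref{sec:genus},
\ref{sec:spinor}, and \ref{sec:compare}, and the last of these ends with the proof
of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

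\subsection{Lattice cosets and spinor norms}
Let $\A$ be the ring of \emph{finite} ad\`eles of $\Q$. We write
$O(V)\supset O^+(V)\supset O'(V)$ for the orthogonal group, the group of rotations,
and the kernel of the spinor norm $\theta$ on $O^+(V)$. A subscript $\A$ denotes the
restricted product over all primes. A coset $X$ has compact open closure
$\overline X$ in $V_\A:=V\otimes\A$, and $O_\A(V)$ acts on cosets by
$gX:=V\cap g\overline X$, with compact open stabilizers. The same notation applies
to any nondegenerate quadratic space over $\Q$. The orbits of $X$ under
\[
O_\A(V),\qquad O_\A^+(V),\qquad O^+(V)O'_\A(V),\qquad O^+(V)
\]
are $\gen(X)$, $\pgen(X)$, $\pspn(X)$, and $\pcls(X)$, respectively.

For a lattice $L$ on $V$ we have, modulo squares
\cite[91:6, 92:5, 101:8]{OMeara},
\begin{equation}\label{eqn:spinornorms}
\theta(O^+(V_p))=\Q_p^\times\ \text{ for all }p,\quad
\theta(O^+(L_p))=\Z_p^\times\ \text{ for almost all }p,\quad
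\theta(O^+(V))=\Q_{>0}.
\end{equation}
We use strong approximation in the following form \cite[104:4]{OMeara}: if $W$ is a
nondegenerate indefinite quadratic space over $\Q$ of dimension at least three, then
$O'(W)$ is dense in $O'_\A(W)$.

\subsection{Modular forms and unary theta functions}
Write $z=u+iv$. Modular forms of weight $3/2$ are taken with the theta multiplier,
on a sufficiently small congruence subgroup $\Gamma$. For a $\Gamma$-invariant
function $F$ on $\HH$, the mean value
\[
\mathcal M(F):=\frac1{\vol(\Gamma\backslash\HH)}
\int_{\Gamma\backslash\HH}F(z)\,\frac{du\,dv}{v^2}
\]
is independent of $\Gamma$. The Petersson inner product is
$\langle f,g\rangle:=\mathcal M(v^{3/2}f\overline g)$, and Eisenstein series are the
modular forms orthogonal to all cusp forms. A \emph{unary theta function} is a series
\[
\sum_{m\in\Z}b(m)\,m\,q^{tm^2}\qquad
(t\in\Q_{>0},\ b:\Z\to\C\text{ periodic}).
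\]
These are cusp forms of weight $3/2$ \cite[Section 2]{Shimura}. Their span
$\mathcal U$ includes all levels at once; Remark \ref{rem:level} explains how to
return to a fixed level.

\subsection{Averages of theta series}
Let $\mathcal S$ be the space of locally constant, compactly supported functions on
$V_\A$. It is spanned by the characteristic functions $\phi_X$ of the sets
$\overline X$. For $\phi\in\mathcal S$ and $g\in O_\A(V)$, put
\[
(g\phi)(x):=\phi(g^{-1}x),\qquad \Theta_\phi(z):=\sum_{x\in V}\phi(x)q^{Q(x)},
\]
so that $\Theta_{g\phi_X}=\Theta_{gX}$. Let $\psi$ be the character
$r\mapsto e^{2\pi ir}$ of $\A/\widehat\Z=\Q/\Z$, and let
$\widehat\phi(y):=\int_{V_\A}\phi(x)\psi(2B(x,y))\,dx$. With a suitable normalization
of $dx$, Poisson summation reads
\begin{equation}\label{eqn:Poisson}
\Theta_\phi(-1/z)=(z/i)^{3/2}\,\Theta_{\widehat\phi}(z).
\end{equation}
Isometries preserve $B$ and $dx$, so $\widehat{g\phi}=g\widehat\phi$.

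Abbreviate $G:=O^+(V)$ and $G_\A:=O^+_\A(V)$. Since automorphism groups and class
numbers of lattices on $V$ are finite, $G$ is discrete and cocompact in $G_\A$. We
give the unimodular group $G_\A$ the Haar measure for which $G\backslash G_\A$ has
volume one. For a locally constant character $\chi$ of $G_\A$ that is trivial on $G$,
define
\[
\Theta^\chi_\phi:=\int_{G\backslash G_\A}\chi(g)\,\Theta_{g\phi}\,dg.
\]
The integrand is locally constant, so this is a finite linear combination of theta
series of cosets.

Now fix $X$, let $K$ be its stabilizer in $G_\A$, and set $H:=G\,O'_\A(V)K$. As
$O'_\A(V)$ contains all commutators, $H$ is an open normal subgroup of $G_\A$ with
finite abelian quotient. We call the characters of $G_\A/H$ the \emph{spinor
characters} of $X$.

\begin{lemma}\label{lem:average}
We have $\Theta_{\pgen(X)}=\Theta^1_{\phi_X}$ and
$\Theta_{\pspn(X)}=\sum_\chi\Theta^\chi_{\phi_X}$, where $\chi$ runs through the
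spinor characters of $X$.
\end{lemma}

\begin{proof}
The proper class of $gX$ corresponds to the double coset $GgK$, and
\[
\vol(G\backslash GgK)=\frac{\vol(K)}{|G\cap gKg^{-1}|}=\frac{\vol(K)}{o^+(gX)}.
\]
Hence $\Theta_{\pgen(X)}$ and $\Theta_{\pspn(X)}$ are the mean values of
$g\mapsto\Theta_{gX}$ on $G\backslash G_\A$ and on $G\backslash H$, respectively.
Finally, $\sum_\chi\chi$ is the characteristic function of $H$ multiplied by
$[G_\A:H]=\vol(G\backslash H)^{-1}$.
\end{proof}

We will need the Fourier coefficients of $\Theta^\chi_\phi$. The constant term is
$\phi(0)$ if $\chi=1$, and is zero otherwise. The coefficient of $q^n$ with $n>0$
vanishes unless $n=Q(x)$ for some $x\in V$. In that case let $T\subset G$ and
$T_\A\subset G_\A$ be the stabilizers of $x$. They are the rotation groups of the
plane $x^\perp$, and so are commutative. By Witt's theorem $G$ is transitive on the
vectors of norm $n$. Unfolding the sum over these vectors, we find that the
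coefficient of $q^n$ is
\begin{equation}\label{eqn:coefficient}
\int_{T\backslash G_\A}\chi(g)\,\phi(g^{-1}x)\,dg.
\end{equation}

\section{The theta series of the proper genus}\label{sec:genus}

The genus of a coset may be larger than its proper genus, but the theta series does
not detect the difference.

\begin{proposition}\label{prop:genus}
We have $\Theta_{\pgen(X)}=\Theta_{\gen(X)}=E_X$.
\end{proposition}

\begin{proof}
Since $\dim V$ is odd, $O_\A(V)=G_\A\times Z$ with $Z:=\prod_p\{\pm1\}$. The proof of
Lemma \ref{lem:average}, applied to the full orthogonal group, shows that
$\Theta_{\gen(X)}$ is the mean of $\Theta^1_{\varepsilon\phi_X}$ over
$\varepsilon\in Z$. By \eqref{eqn:SiegelWeil}, it is therefore enough to prove that
$\Theta^1_{\varepsilon\phi}=\Theta^1_\phi$ for all $\varepsilon\in Z$ and
$\phi\in\mathcal S$.

The constant terms agree. For $\chi=1$, the coefficient \eqref{eqn:coefficient} equals
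\[
\vol(T\backslash T_\A)\int_{T_\A\backslash G_\A}\phi(g^{-1}x)\,dg.
\]
Let $\rho\in G$ be the half-turn about a rational axis orthogonal to $x$. Define
$h\in G_\A$ by $h_p=\rho$ if $\varepsilon_p=-1$ and $h_p=1$ otherwise. Then $h^2=1$
and $hx=\varepsilon x$, so $h$ normalizes $T_\A$. The map $g\mapsto hg$ of
$T_\A\backslash G_\A$ commutes with right translations, and hence multiplies the
invariant measure by a positive constant. That constant is $1$ because the map is an
involution. This change of variables turns $\phi(g^{-1}x)$ into
$(\varepsilon\phi)(g^{-1}x)$, as required.
\end{proof}

\section{The theta series of the proper spinor genus}\label{sec:spinor}

In view of Lemma \ref{lem:average}, we have to understand $\Theta^\chi_\phi$ for
$\chi\ne1$. We begin with its support.

\begin{lemma}\label{lem:support}
Let $\chi\neq1$ be a spinor character. There is a square class in $\Q^\times$,
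depending only on $\chi$, which contains every exponent occurring in
$\Theta^\chi_\phi$, for every $\phi\in\mathcal S$.
\end{lemma}

\begin{proof}
By \eqref{eqn:spinornorms}, we may write $\chi=\omega\circ\theta$ for a nontrivial
quadratic character $\omega$ of $\A^\times/\Q_{>0}\cong\widehat\Z^\times$. It is
trivial on squares and on $\theta(K)$, and the latter contains
$\prod_{p\nmid N}\Z_p^\times$ for some $N$. Thus $\omega$ is a real Dirichlet
character, say $\legendre D\cdot$ with $D$ a nonsquare integer. For almost all $p$,
then, $\chi(h)=\legendre Dp$ whenever $h\in O^+(V_p)$ has spinor norm $p$.

Let $d_V$ be the determinant of $V$. We claim that the class of $-d_VD$ has the
stated property. The constant term vanishes, so let $n=Q(x)>0$ lie outside this
class. Neither $D$ nor $-d_VnD$ is a square. By Dirichlet's theorem, there are
infinitely many primes $p$ such that $-d_Vn$ is a square in $\Q_p$ and
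$\legendre Dp=-1$. At such a prime $x^\perp$ is a hyperbolic plane, so it contains
vectors of norms $1$ and $p$. The product $h$ of the reflections in these vectors
lies in $T_\A$, and $\chi(h)=-1$ if $p$ is large. Since $T_\A$ is commutative,
$g\mapsto hg$ is a measure-preserving map of $T\backslash G_\A$. It changes the sign
of the integrand in \eqref{eqn:coefficient}, so the integral is zero.
\end{proof}

The next lemma recognizes a unary theta function from its expansions at two cusps.

\begin{lemma}\label{lem:periodic}
Let $t\in\Q_{>0}$, and let $f=\sum_{m\ge1}a(m)q^{tm^2}$ and
$f^*=\sum_{m\ge1}a^*(m)q^{tm^2}$ have coefficients of at most polynomial growth. If
$f(-1/z)=(z/i)^{3/2}f^*(z)$, then $f$ is a unary theta function.
\end{lemma}

\begin{proof}
Put $\alpha:=\sqrt{2t}$, $b(0):=0$, and $b(m):=a(|m|)/m$ for $m\neq0$. Consider the
odd tempered distribution
\[
\mu:=\sum_{m\in\Z}b(m)\,\delta_{\alpha m}
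\]
on $\R$, and define $\mu^*$ from $a^*$ in the same way. For $y>0$, let
$\varphi_y(s):=se^{-\pi ys^2}$. Then $\mu(\varphi_y)=2\alpha f(iy)$ and
$\mu^*(\varphi_y)=2\alpha f^*(iy)$. The Fourier transform with kernel
$e^{-2\pi iss'}$ sends $\varphi_y$ to $-iy^{-3/2}\varphi_{1/y}$, whence
\[
\widehat\mu(\varphi_y)=-2i\alpha\,y^{-3/2}f(i/y)=-2i\alpha f^*(iy)=-i\mu^*(\varphi_y).
\]
Differentiating repeatedly at $y=1$, we see that $\widehat\mu+i\mu^*$ annihilates
$s^ke^{-\pi s^2}$ for all odd $k\geq1$. Being odd, it does so for all even $k\ge0$ as
well. These functions have the same span as the Hermite functions, and this span is
dense in the Schwartz space. Therefore $\widehat\mu=-i\mu^*$.

In particular, $\widehat\mu$ is a sum of point masses on $\alpha\Z$, so $\mu$ is
invariant under translation by $1/\alpha$. Since $\alpha^2$ is rational, some
positive integer multiple of $1/\alpha$ lies in $\alpha\Z$. Hence $b$ is periodic,
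and $f=\frac12\sum_{m\in\Z}b(m)\,m\,q^{tm^2}$.
\end{proof}

\begin{proposition}\label{prop:unary}
If $\chi\ne1$ is a spinor character and $\phi\in\mathcal S$, then $\Theta^\chi_\phi$
is a unary theta function. Consequently,
$\Theta_{\pspn(X)}-\Theta_{\pgen(X)}\in\mathcal U$.
\end{proposition}

\begin{proof}
Apply \eqref{eqn:Poisson} to $g\phi$ and integrate against $\chi(g)$ to obtain
\[
\Theta^\chi_\phi(-1/z)=(z/i)^{3/2}\,\Theta^\chi_{\widehat\phi}(z).
\]
Both $\Theta^\chi_\phi$ and $\Theta^\chi_{\widehat\phi}$ are finite combinations of
theta series of cosets. Their coefficients thus grow at most polynomially, and their
exponents have bounded denominators. By Lemma \ref{lem:support}, all these exponents
lie in one square class, so they have the form $tm^2$ with $m\geq1$ for a single
$t\in\Q_{>0}$. Lemma \ref{lem:periodic} now gives the first assertion, and the second
follows from Lemma \ref{lem:average}.
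\end{proof}

\section{Comparing lattice cosets within a proper spinor genus}\label{sec:compare}

\subsection{An invariant of cosets of signature $(3,1)$}
Let $(W,B)$ be a quadratic space over $\Q$ of signature $(3,1)$, and let $\Omega$ be
one of the two sheets of the hyperboloid $\{w\in W_\R:Q(w)=-1\}$. For a lattice coset
$Y$ in $W$, a point $w\in\Omega$, and a vector $\xi\in W_\R$ orthogonal to $w$, define
\begin{align*}
F_Y(z;w)&:=v^{3/2}\sum_{x\in Y}B(x,w)\,q^{Q(x)}e^{-4\pi vB(x,w)^2},\\
\eta_Y(z;w,\xi)&:=v^{1/2}\sum_{x\in Y}B(x,\xi)\,q^{Q(x)}e^{-4\pi vB(x,w)^2}.
\end{align*}
The exponential factors have absolute value $e^{-2\pi v(Q(x)+2B(x,w)^2)}$, the form
$Q(x)+2B(x,w)^2$ is positive definite, and the term $x=0$ vanishes. Both series
therefore decay exponentially as $v\to\infty$, locally uniformly in $w$, and so do
their derivatives in $w$.

These are Siegel theta series with a linear polynomial on $\R w$ and on $w^\perp$,
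respectively, and their transformation law is classical (see
\cite[Theorem 4.1]{Borcherds}). Namely, let $\Lambda$ be a lattice on $W$ with
$Q(\Lambda)\subseteq\Z$, and let $\Lambda^*$ be its dual with respect to $2B$. Then
the vectors $(F_{\Lambda+\lambda})_{\lambda\in\Lambda^*/\Lambda}$ and
$(\eta_{\Lambda+\lambda})_{\lambda\in\Lambda^*/\Lambda}$ transform under $\SL_2(\Z)$
with weights $0$ and $2$, respectively, for the Weil representation of
$\Lambda^*/\Lambda$. This representation is trivial on a congruence subgroup. If
$\Lambda$ is small enough, $Y$ is a finite union of cosets $\Lambda+\lambda$ with
$\lambda\in\Lambda^*$. Hence $F_Y$ and $\eta_Y\,dz$ are invariant under a torsion-free
congruence subgroup $\Gamma$, independent of $w$ and $\xi$, and the exponential decay
holds at every cusp. We may thus set
\[
I_Y(w):=\mathcal M\big(F_Y(\,\cdot\,;w)\big).
\]

\begin{lemma}\label{lem:constant}
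The function $I_Y$ is constant on $\Omega$. Moreover, $I_{\sigma Y}=I_Y$ for all
$\sigma\in O'(W)$.
\end{lemma}

\begin{proof}
The tangent space to $\Omega$ at $w$ is $w^\perp$. The derivative of $F_Y$ with
respect to $w$ in the direction $\xi\in w^\perp$ is
\[
\partial_\xi F_Y=v^{3/2}\sum_{x\in Y}B(x,\xi)\left(1-8\pi vB(x,w)^2\right)
q^{Q(x)}e^{-4\pi vB(x,w)^2}.
\]
As $q^{Q(x)}$ is holomorphic and $\partial v/\partial\overline z=i/2$, termwise
differentiation also gives
$\partial\eta_Y/\partial\overline z=\frac i4v^{-2}\,\partial_\xi F_Y$. Since
$d\overline z\wedge dz=2i\,du\wedge dv$, this says that
\[
\partial_\xi F_Y\,\frac{du\wedge dv}{v^2}=-2\,d\left(\eta_Y\,dz\right).
\]
Integrate over $\Gamma\backslash\HH$ with the cusps cut off at height $R$, and apply
Stokes' theorem. The boundary terms tend to zero as $R\to\infty$, because $\eta_Y$
decays at every cusp. Thus $\partial_\xi I_Y=0$, and $I_Y$ is constant on the
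connected set $\Omega$.

Now write $\sigma\in O'(W)$ as a product of reflections. Because $\theta(\sigma)=1$,
an even number of them are in vectors of negative norm. Such reflections interchange
the two sheets, while reflections in vectors of positive norm preserve each sheet.
Hence $\sigma\Omega=\Omega$. The definition gives
$F_{\sigma Y}(z;\sigma w)=F_Y(z;w)$, so $I_{\sigma Y}(\sigma w)=I_Y(w)$, and the
second assertion follows from the first.
\end{proof}

\subsection{Orthogonality to unary theta functions}
We can now compare two cosets in one proper spinor genus.

\begin{proposition}\label{prop:orthogonal}
If $X'\in\pspn(X)$, then
$\langle\Theta_{X'},\vartheta\rangle=\langle\Theta_X,\vartheta\rangle$ for all
$\vartheta\in\mathcal U$. In particular, $\Theta_X-\Theta_{\pspn(X)}$ is orthogonal to
$\mathcal U$.
\end{proposition}

\begin{proof}
Rational rotations do not change theta series, so we may assume that $X'=gX$ with
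$g\in O'_\A(V)$. By linearity, we may also assume that
$\vartheta=\sum_{m\in r+M\Z}m\,q^{tm^2}$, where $t\in\Q_{>0}$, $r\in\Z$, and $M$ is a
positive integer. Put
\[
W:=V\perp\Q w_0\quad\text{with}\quad Q(w_0)=-t,
\]
let $\Omega$ be the sheet through $w:=w_0/\sqrt t$, and consider the cosets
\[
Y:=X+(r+M\Z)w_0,\qquad Y':=X'+(r+M\Z)w_0.
\]
For $x\in V$ we have $B(x+mw_0,w)=-m\sqrt t$. The term of $F_Y(z;w)$ indexed by
$x+mw_0$ is therefore
\[
-v^{3/2}m\sqrt t\;q^{Q(x)-tm^2}e^{-4\pi vtm^2}
=-\sqrt t\;v^{3/2}\,q^{Q(x)}\,\overline{m\,q^{tm^2}}.
\]
Summing and taking mean values, for $Y$ and likewise for $Y'$, we get
\begin{equation}\label{eqn:innerproduct}
I_Y(w)=-\sqrt t\,\langle\Theta_X,\vartheta\rangle,\qquad
I_{Y'}(w)=-\sqrt t\,\langle\Theta_{X'},\vartheta\rangle.
\end{equation}

Extend $g$ to an element of $O'_\A(W)$ fixing $w_0$, so that $Y'=gY$. The space $W$ is
indefinite and the stabilizer of $Y$ is open. Strong approximation thus provides
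$\sigma\in O'(W)$ with $\sigma Y=gY=Y'$. By Lemma \ref{lem:constant}, the two
quantities in \eqref{eqn:innerproduct} are equal. The last assertion follows by
averaging over $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the identity
\[
\Theta_X=\Theta_{\pgen(X)}+\left(\Theta_{\pspn(X)}-\Theta_{\pgen(X)}\right)
+\left(\Theta_X-\Theta_{\pspn(X)}\right).
\]
The first term is $E_X$ by Proposition \ref{prop:genus}, and the second lies in
$\mathcal U$ by Proposition \ref{prop:unary}. This proves Conjecture \ref{conj:HK}.
The third term is then a cusp form, since $\Theta_X-E_X$ is one, and it is orthogonal
to $\mathcal U$ by Proposition \ref{prop:orthogonal}. The three terms are therefore
those of \eqref{eqn:splitting}. The invariance statements are immediate from these
formulas.
\end{proof}

\begin{remark}\label{rem:level}
In \cite{KaneKim} the coset is scaled to be integral, and the theta series of all
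cosets in its genus are placed in a sum of spaces $M_{3/2}(\Gamma_0(N),\kappa)$ with
$N$ fixed and the character $\kappa$ varying. The role of $\mathcal U$ is played there
by the sum $U$ of the spaces $U_t(N,\kappa)$ of cusp forms supported on $t\Z^2$, for
$t$ square-free, which are spanned by unary theta functions. The resulting splitting
is the same as ours. Indeed, $U\subseteq\mathcal U$, so $f_X$ is orthogonal to $U$.
Next, the span of the unary theta functions with exponents in a given square class is
stable under the weight $3/2$ action of $z\mapsto z+1$ and, by Poisson summation, of
$z\mapsto-1/z$. For $\chi\neq1$, the $\kappa$-component of $\Theta^\chi_{\phi_X}$ is a
combination of its translates under $\Gamma_0(N)$. It is thus a cusp form supported on
one square class, that is, an element of some $U_t(N,\kappa)$. Hence
$U_X=\sum_{\chi\ne1}\Theta^\chi_{\phi_X}$ lies in $U$.
\end{remark}

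\end{document}
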